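# The symmetry groups of embedded minimal surfaces of finite total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite groups that occur as the full symmetry group of a complete embedded minimal surface of finite total curvature in $\mathbb R^3$. They are exactly the groups that leave a line invariant. In particular, there are chiral examples with rotational symmetry of every order, and examples that contain straight lines but have no plane of symmetry.

## 1. Introduction

For two centuries, the plane and the catenoid were the only known complete embedded minimal surfaces of finite total curvature in $\mathbb R^3$. The next ones were found with the help of symmetry. C. Costa's torus [C], the surfaces of D. Hoffman and W. Meeks [HM] and their deformations [HK] all have vertical planes of symmetry, which close most of their periods. The same holds for the constructions of M. Wohlgemuth [W], N. Kapouleas [Ka], and M. Weber and M. Wolf [WW].

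D. Hoffman and H. Karcher asked whether some symmetry is unavoidable [HK, §5.2]. M. Traizet showed in [T1] that it is not. This leaves open the question of which groups actually occur. For *immersed* surfaces, Y. Xu realised every finite subgroup of $SO(3)$ as the group of orientation preserving isometries [X], and F. Forstnerič has given general equivariant existence theorems [Fo]. Their methods do not control self-intersections. To our knowledge, no embedded example was known with a rotational symmetry about the vertical axis and no vertical mirror.

We answer the question as follows.

**Theorem 1.1.** *Let $G$ be a finite subgroup of $O(3)$.*

*(a) $G$ is the full symmetry group of a complete embedded minimal surface of finite total curvature in $\mathbb R^3$ if, and only if, it leaves a line invariant.*

*(b) Each such group is realised by surfaces of arbitrarily large genus.*

*(c) For every $n\ge2$, the dihedral rotation group $D_n$ is realised by surfaces that contain exactly $n$ straight lines. These surfaces have no other planar geodesics.*

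Our surfaces look like horizontal planes joined by small catenoidal necks. This construction is due to Traizet [T1]. So are the forces between necks, the polygonal configurations and the idea of replacing one neck by a small cluster. The main new ingredients are chiral clusters with prescribed rotation group, and a way of attaching two clusters symmetrically to a long chain of polygons. The method says nothing about the least genus for a given $G$.

Sections 4 and 5 reduce the period problems to a statement about configurations of points, which is proved in Sections 6 and 7. Section 8 shows that the surfaces are embedded and have no unwanted symmetries.

## 2. Background

We identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. General references are [HK] and [O].

**Theorem 2.1** (Weierstrass representation). *Let $g$ be a meromorphic function and $\eta$ a holomorphic 1-form on a Riemann surface, with $(|g|+|g|^{-1})|\eta|$ finite and nowhere zero. If the forms*
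$$d(x_1+ix_2)=\tfrac12\big(\overline{\eta/g}-g\eta\big),\qquad dx_3=\operatorname{Re}\eta$$
*are exact, they define a conformal minimal immersion with Gauss map $g$.*

**Theorem 2.2** ([JM], [Sn]). *A complete embedded minimal surface of finite total curvature has finitely many ends. They are asymptotic to planes or half-catenoids, and their limit normals are parallel.*

**Theorem 2.3** (Opening nodes; [F], [M], see also [T1], [T2]). *Consider finitely many Riemann spheres, each with one marked point, joined into a connected surface by nodes. Open each node by the rule $vw=t^2$, where the local coordinates $v,w$ depend smoothly on some parameters. There is a unique meromorphic 1-form with prescribed periods around the necks and no poles other than simple ones at the marked points. Away from the nodes it depends smoothly on the parameters, the periods and $t$, including $t=0$. For $t=0$ it is the rational form with simple poles at the nodes and marked points that has the given periods.*

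We also use Schwarz's reflection principle. A straight line in a complete minimal surface is the axis of a $180^\circ$-rotational symmetry, and any other planar geodesic lies in a plane of symmetry.

A finite subgroup of $O(3)$ is *axial* if it leaves a line invariant. By Theorem 2.2, only axial groups can occur in Theorem 1.1.

Let $C_n$ be generated by $(z,x_3)\mapsto(e^{2\pi i/n}z,x_3)$, and $C_{nv}$ by $C_n$ and $(z,x_3)\mapsto(\bar z,x_3)$. A *flip* is an isometry $(z,x_3)\mapsto(\varphi(z),-x_3)$. Up to conjugacy, every other axial group is generated by a group $K$ and a flip from the following table.

| $G$ | $K$ | $\varphi(z)$ | |
|---|---|---|---|
| $C_{nh}$ | $C_n$ | $z$ | $n\ge1$ |
| $S_{2n}$ | $C_n$ | $e^{i\pi/n}z$ | $n\ge1$ |
| $D_{nh}$ | $C_{nv}$ | $\bar z$ | $n\ge2$ |
| $D_{nd}$ | $C_{nv}$ | $e^{i\pi/n}\bar z$ | $n\ge2$ |
| $D_n$ | $C_n$ | $e^{i\pi/n}\bar z$ | $n\ge2$ |

## 3. The configurations of necks and their symmetries

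A *type* is a sequence $(n_1,\dots,n_L)$ of positive integers with $n_1=1$ and $L\ge2$. Its set of *necks* $I$ is the disjoint union of *levels* $I_k$, with $|I_k|=n_k$. Level $k$ has a *weight* $c_k\neq0$ and a *total weight* $a_k=n_kc_k$. We put $a_0=a_{L+1}=0$ and $d_k=a_k-a_{k-1}$. The weights are *admissible* if they are real and $d_1>d_2>\dots>d_{L+1}$, which makes them positive. Complex weights will be used in some proofs.

For $i\ne j$, let $B_{ij}=2c_k^2$ if both necks belong to $I_k$. Let $B_{ij}=-c_kc_{k+1}$ if one belongs to $I_k$ and the other to $I_{k+1}$, and $B_{ij}=0$ otherwise. A *configuration* is a point $p\in\mathbb C^I$ with $p_i\ne p_j$ whenever $B_{ij}\ne0$. Define
$$\Phi=\sum_{i<j}B_{ij}\log(p_i-p_j),\qquad F_i=\frac{\partial\Phi}{\partial p_i}=\sum_{j\neq i}\frac{B_{ij}}{p_i-p_j}.$$
For a subset $J\subset I$ with $m_k$ necks in level $k$, put
$$W_J=\sum_{i<j\text{ in }J}B_{ij}=\sum_k m_k(m_k-1)c_k^2-\sum_k m_km_{k+1}c_kc_{k+1}.\tag{1}$$
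Then
$$\sum_iF_i=0,\qquad \sum_ip_iF_i=W_I.\tag{2}$$

The configuration is *balanced* if $F=0$. This is preserved by the *similarities* $z\mapsto Az+B$. A balanced configuration is *nondegenerate* if the kernel of the Hessian of $\Phi$ consists of infinitesimal similarities. A $C_n$-invariant one is *$C_n$-nondegenerate* if this holds for $C_n$-invariant variations.

Let $\operatorname{Sym}(p)$ be the group of isometries $(\varphi(z),\pm x_3)$ such that $\varphi$ maps each level $k$ onto level $k$ (sign $+$) or onto level $L+1-k$ (sign $-$). Our configurations have three non-collinear necks in some level, so a symmetry is determined by the permutation of $I$ that it induces. By compactness, a permutation induced by a symmetry of a configuration close enough to $p$ is also induced by a symmetry of $p$.

A pair $(p,c)$ is *$G$-invariant* if $G\subset\operatorname{Sym}(p)$ and, when $G$ contains a flip, $c_k=c_{L+1-k}$. For real weights the vectors $\bar F_i$ are then permuted by $G$ in the same way as the points $p_i$. Hence it is enough to test balancing against $G$-invariant variations.

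**Definition 3.1.** Let $\mathcal U$ be a neighbourhood of $(p,c)$ among the $G$-invariant pairs with positive weights. A *perturbation* of $F$ is a continuous map $\tilde F:\mathcal U\to\mathbb C^I$ with the same symmetry as $F$, such that
$$\sum\tilde F_i=0,\qquad \operatorname{Im}\sum p_i\tilde F_i=0$$
at every point of $\mathcal U$. The pair is *persistent* if, for every $\mathcal U$, each perturbation uniformly close enough to $F$ has a zero in $\mathcal U$.

**Lemma 3.1.** *A balanced $G$-invariant pair with positive weights is persistent in each of these cases:*

*(a) $G$ acts on $\mathbb C$ by rotations, and $p$ is isolated up to similarity among the $G$-invariant balanced configurations with weights $c$;*

*(b) $G=C_{nv}$ and $p$ is nondegenerate.*

*Proof.* Let $E$ be the space of $G$-invariant vectors in $\mathbb C^I$ with sum zero. We may assume $p\in E$. A value of a perturbation vanishes if it annihilates $E$.

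In case (a), $E$ is a complex space. Take an affine hyperplane $S\subset E$ through $p$ and not through $0$. By (2), the holomorphic map $F|_{TS}$ has an isolated zero at $p$, so its local degree is positive.

Now vary $c_1$, together with $c_L$ if $G$ contains a flip. Since $n_1=1$, the derivative of $W_I$ is not zero. Thus
$$(q,c_1)\mapsto\Big(F|_{TS},\ \operatorname{Re}\sum q_iF_i\Big),\qquad q\in S,$$
has non-zero local degree. The same map formed with $\tilde F$ therefore has a zero. Since $\operatorname{Im}\sum q_i\tilde F_i=0$, we get $\tilde F=0$ there.

In case (b), $E$ and $S$ are real, and $p$ is a nondegenerate critical point of $\operatorname{Re}\Phi|_S$. The same argument applies. q.e.d.

Our starting configurations are made of regular $N$-gons. A *short chain* has type $(1,N,N)$. A *long chain* has type $(1,N,\dots,N,1)$, with $L=2h-1$ or $L=2h$, where $h\ge4$, and has weights $c_k=c_{L+1-k}$.

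In a chain the single necks lie at $0$, and every other level consists of the roots of $z^N=b_k$. Put $b_k=0$ for a single neck. The single necks are balanced by symmetry, and a polygon is balanced when
$$\Big(1-\frac1N\Big)a_k=\frac{a_{k-1}b_k}{b_k-b_{k-1}}+\frac{a_{k+1}b_k}{b_k-b_{k+1}}.\tag{3}$$
The last term is absent for $k=L$.

Let $h=3$ for a short chain, and normalise $b_h=1$. Equations (3) for $2\le k<h$ successively determine the ratios $b_k/b_{k+1}$ as rational functions of the weights. In a long chain we set $b_{L+1-k}=b_k$ for odd $L$, and $b_{L+1-k}=-b_k$ for even $L$. By (2), the remaining equation is $W_I=0$.

**Lemma 3.2.** *Given $\vartheta>0$, both kinds of chain, with either parity of $L$ for long ones, admit weights with*
$$W_I=0,\qquad \vartheta a_1>d_2>\dots>d_h>0,$$
*for a suitable $h$ and all large $N$.*

*Proof.* Put $a_1=1$. For short and long chains, respectively,
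$$W_I=a_2d_2+a_3d_3-\frac{a_2^2+a_3^2}{N},\qquad W_I=\sum_{k=2}^hd_k^2-1-\frac1N\sum_{k=2}^{L-1}a_k^2.$$
Choose decreasing $d_k\in(\vartheta/2,\vartheta)$, with $h>1+4/\vartheta^2$ in the second case. Then $W_I>0$ for large $N$, whereas $W_I<0$ if $d_2=\dots=d_h=0$. Multiply these $d_k$ by a suitable number in $(0,1)$. q.e.d.

For a type with $n_3>1$, the polynomial $W_I$ has degree one in $a_1$. The coefficient of $a_1$ is a multiple of $a_2$, and $a_2$ does not divide $W_I$. So $W_I$ is irreducible, and the quadric $W_I=0$ is a graph where $a_2\ne0$. The same holds in the space of symmetric weights of a long chain.

*Generic* weights are points of this quadric outside countably many proper analytic subsets of a Zariski open part of it. Any positive point of the quadric can be approximated by real generic ones.

## 4. The Weierstrass data

Fix a $G$-invariant pair $(p^0,c^0)$ with positive weights, and let $(p,c)$ be a nearby $G$-invariant pair. We follow [T1], with normalisations that respect every axial symmetry.

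Take $L+1$ copies of the $z$-sphere, called *sheets*. A neck $i\in I_k$ will join sheet $k$ to sheet $k+1$. It has parameters $p_i^\pm$ near $p_i$, with $p_i^++p_i^-=2p_i$, and complex parameters $\alpha_i^\pm,\gamma_i$ near $c_k$. On sheet $k$ put
$$g_k=\sum_{i\in I_{k-1}}\frac{\alpha_i^+}{z-p_i^+}-\sum_{i\in I_k}\frac{\alpha_i^-}{z-p_i^-}.$$

For $i\in I_k$, the functions $\xi_i^-=-1/g_k$ and $\xi_i^+=1/g_{k+1}$ are local coordinates at $p_i^-$ and $p_i^+$. Fix a small $\delta>0$. For $0<t<\delta$, remove the discs $|\xi_i^\pm|\le t^2/\delta$ and identify the annuli $t^2/\delta<|\xi_i^\pm|<\delta$ by
$$\overline{\xi_i^-}\,\xi_i^+=t^2.$$
Using $z$ on odd sheets and $\bar z$ on even ones, we obtain a compact Riemann surface of genus $|I|-L$. Let $\Omega_k$ be sheet $k$ without the discs $|\xi_i^\pm|<\delta$. All circles are oriented counterclockwise in $z$.

Theorem 2.3 gives forms $\eta_k$, holomorphic in $z$ except for simple poles at infinity, such that $\eta_{k+1}=\bar\eta_k$ on the necks and
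$$\oint_{|\xi_i^-|=\delta}\eta_k=-2\pi i\gamma_i\qquad(i\in I_k).$$
At infinity $\eta_k=(Q_k/z+O(z^{-2}))\,dz$, where $Q_k=\sum_{I_{k-1}}\bar\gamma_i-\sum_{I_k}\gamma_i$.

On sheet $k$ we take the Weierstrass data $(-1/(tg_k),\eta_k)$. Thus $dx_3=\operatorname{Re}\eta_k$, and $2t\,d(x_1+ix_2)$ equals
$$\omega=\frac{\eta_k}{g_k}-t^2\,\overline{g_k\eta_k}.$$
Both forms agree across the necks, because $t^2\bar g_kg_{k+1}=-1$ there.

To match the zeros of $\eta_k$ and $g_k$, put $\phi_k=\eta_k/(g_k\,dz)-1$ and require
$$\oint_{\partial\Omega_k}\frac{\phi_k\,dz}{z-p_i^\pm}=0\quad\text{for every pole }p_i^\pm\text{ of }g_k.\tag{4}$$
For $t=0$ these equations read $\gamma_i/\alpha_i^-=1$ and $\bar\gamma_i/\alpha_i^+=1$. By the implicit function theorem, they determine the $\alpha_i^\pm$ smoothly in terms of the other parameters.

Write $g_k=U/\Pi$, where $\Pi=\prod(z-p_i^\pm)$ has degree $m$. Equations (4) say that $\oint(\phi_k/\Pi)R\,dz=0$ for all polynomials $R$ of degree less than $m$. We have $\phi_k/\Pi=(\eta_k/dz-g_k)/U$, and the numerator vanishes at infinity.

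Taking $\deg R<\deg U$ shows that $\phi_k/\Pi$ has no poles at the zeros of $U$. Taking $R=1,z,\dots,z^{m-1}$ then shows that $\phi_k(\infty)=0$. For small $t$, the maximum principle gives $|\phi_k|<1$. So $\eta_k/g_k$ has no zeros in $\Omega_k$, and its only pole is a double one at infinity.

On a neck of level $k$ we have, for small $t$,
$$\eta_k=-c_k\,(1+O(\delta))\,\frac{d\xi_i^-}{\xi_i^-}.\tag{5}$$
Indeed, this holds on both boundary circles, and hence inside by the maximum principle. The metric of Theorem 2.1 is therefore regular and complete on the surface punctured at the $L+1$ points at infinity.

## 5. The period problems

We introduce one auxiliary real parameter $\lambda$ by writing
$$\gamma_i=\gamma_i^\circ+\sqrt{-1}\,\lambda\beta_k,\qquad \beta_k=a_{k+1}-a_{k-1}\qquad(i\in I_k),$$
where the $\gamma_i^\circ$ are real and $\sum_{I_k}\gamma_i^\circ=a_k$. A direct computation gives
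$$\sum_k\operatorname{Im}Q_k^2=2\lambda\sum_kn_k\beta_k^2.\tag{6}$$
The last sum is positive, since $\beta_1=a_2$. Let $\langle\,\cdot\,\rangle_i^\pm$ denote the mean over $|\xi_i^\pm|=\delta$ with respect to $\arg\xi_i^\pm$.

**1) The vertical periods.** Let $\eta_k^\circ$ be the forms with periods given by $\gamma^\circ$ instead of $\gamma$. On sheet $k$, the form $\operatorname{Re}\eta_k^\circ$ has a primitive $f_k$ with $f_k=-d_k\log|z|+o(1)$ at infinity. On the neck $i\in I_k$, the difference $f_k-f_{k+1}$ is the constant
$$D_i=\langle f_k\rangle_i^--\langle f_{k+1}\rangle_i^+-\gamma_i^\circ\log(t^2/\delta^2).$$
We require
$$\frac{D_i-D_j}{2|\log t|}=0\qquad(i,j\in I_k).\tag{7}$$
In the limit $t=0$ this says that $\gamma_i^\circ=c_k$.

**2) The horizontal periods around the necks.** Define
$$F_i^t=\frac1{4\pi i}\Big(\oint_{|\xi_i^-|=\delta}g_k\eta_k+\oint_{|\xi_i^+|=\delta}g_{k+1}\eta_{k+1}\Big).$$
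The period of $\omega$ around the neck is $-t^2\,\overline{4\pi iF_i^t}$. The form $g_k\eta_k$ is holomorphic on $\Omega_k$, including infinity, so $\sum F_i^t=0$.

**3) The horizontal periods through the necks.** On $\Omega_k$, subtract from $\omega$ the combination of the forms $d\arg(z-p_i^\pm)$ that has the same periods. The difference has a harmonic primitive $Y_k$, normalised by $Y_k=z+\text{const}\cdot\log|z|+o(1)$ at infinity. We require
$$\langle Y_{k+1}\rangle_i^+-\langle Y_k\rangle_i^-=\frac{\log(t^2/\delta^2)}{2\pi}\oint_{|\xi_i^-|=\delta}*\omega.\tag{8}$$
If $F^t=0$, this says exactly that the $Y_k$ join up to a global primitive $Y$ of $\omega$. The integral in (8) is $t^2$ times a smooth function. For $t=0$ we have $Y_k=z$, and (8) becomes $p_i^+-p_i^-=0$.

**4) The auxiliary parameter.** Finally we require
$$\operatorname{Im}\sum_ip_iF_i^t=0.\tag{9}$$
For $t=0$, once (7) and (8) hold, $2F_i^0$ is the sum of the residues of $g_k^2$ and $g_{k+1}^2$ at $p_i$. In particular $F^0=F$ when $\lambda=0$. The residue theorem for $zg_k^2\,dz$ gives
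$$\sum_k Q_k^2=\sum_i(\gamma_i^2+\bar\gamma_i^2)+2\sum_i p_iF_i^0.$$
By (6), equation (9) then reads $\lambda\sum n_k\beta_k^2=0$.

**Proposition 5.1.** *For $(p,c)$ near $(p^0,c^0)$ and small $t$, equations (4) and (7)–(9) determine all the other parameters. The resulting maps $F^t(p,c)$ are perturbations of $F$ and converge uniformly to $F$ as $t\to0$. Each zero of $F^t$ gives a complete $G$-invariant minimal immersion of finite total curvature, of genus $|I|-L$, with $L+1$ ends of logarithmic growths $-d_k$.*

*Proof.* The equations are smooth in the parameters and in $t$, $1/|\log t|$ and $t^2\log t$, regarded as independent variables. When these three variables vanish, the preceding computations show that the linearisation in $(\gamma^\circ,p^+-p^-,\lambda)$ is block triangular and invertible. The implicit function theorem gives a unique solution, and the convergence follows.

Rotations, vertical reflections and flips all transform the system into itself. A reflection conjugates the parameters. The flip $(z,-x_3)$ reverses the order of the sheets, changes the signs of $g_k$ and $\eta_k$, and conjugates the $\gamma_i$. By uniqueness the solution is $G$-invariant, so $F^t$ has the required symmetry.

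Suppose that $F^t=0$. Then $Y$ is single-valued and harmonic, so $\operatorname{Im}(\bar Y*dY)$ is closed. Near the end of sheet $k$ we have $Y=A-t^2\bar B$, with $A$ and $B$ holomorphic and single-valued, and
$$A=z+O(1),\qquad B=-Q_k^2/z+O(z^{-2}).$$
The integral of $\operatorname{Im}(\bar Y*dY)$ around this end is $4\pi t^2\operatorname{Im}Q_k^2$. By Stokes' theorem and (6), $\lambda=0$.

Thus $\eta_k=\eta_k^\circ$. By (7) there are constants $H_k$ with $\sum H_k=0$ and $H_{k+1}-H_k=D_i$ for $i\in I_k$. The functions $f_k+H_k$ join up to a primitive $x_3$, and $(Y/2t,x_3)$ is the required immersion. q.e.d.

The period problems are now reduced to the next statement, which is proved in Section 7.

**Proposition 5.2.** *For every axial group $G$ there are persistent $G$-invariant pairs $(p,c)$ with admissible weights, $\operatorname{Sym}(p)=G$ and $|I|-L$ arbitrarily large. For $G=D_n$ one can take $L$ even.*

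The proof has three steps.

(a) We nest three short chains inside one another and obtain a *cap* with group $C_n$ or $C_{nv}$.

(b) We replace the two single necks of a long chain by a small cap and by its image under a flip.

(c) We find a size and an angle for the caps that balance the whole configuration.

## 6. Five lemmas

We first describe nesting. Let $J_1,\dots,J_r$ be proper subsets of $J_0=I$, any two of them nested or disjoint. Each consists of the first few levels or of the last few levels.

The $j$-th *piece* is obtained from $J_j$ by replacing each maximal $J_l\subsetneq J_j$ with a single neck. The weight of this neck is the total weight of the level of $J_l$ adjacent to the rest of $J_j$. Conversely, given pieces can be assembled in this way after rescaling their weights.

Suppose each piece has positive weights and a balanced configuration. Let $q^j$ vary near that configuration. We remove the similarities by fixing the sum, equal to $0$, and the product of the necks in the last level of the piece. For a piece with single necks at both ends we use the middle level, or the two middle levels together. For a flipped piece we use the flipped normalisation.

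Given small $s_1,\dots,s_r\neq0$, build a configuration $p(q,s)$ from the inside out. At each step, if the neck that stands for $J_l$ lies at $z$, replace it by the configuration of $J_l$, multiplied by $s_l$ and translated by $z$. Then $(q,s)$ are local coordinates for configurations up to similarity, and
$$\Phi=\sum_{j=1}^rW_{J_j}\log s_j+\Phi^*(q,s,c).\tag{10}$$
Here $\Phi^*$ is holomorphic near $s=0$. On $s_l=0$ it is the sum of the corresponding functions for $J_l$ and for the configuration with $J_l$ collapsed. At $s=0$ it is the sum of the functions $\Phi$ of the pieces.

In each piece, multiply the weights of all levels other than the single necks by a common factor. By Euler's identity, the quantity $W$ of the piece has positive derivative with respect to this factor. The pieces inside it are not affected.

Hence the numbers $\varepsilon_j=W_{J_j}$, $0\le j\le r$, can be used as coordinates for these $r+1$ factors. We write $c(\varepsilon)$ for the weights with $\varepsilon_0=0$ and $\varepsilon=(\varepsilon_1,\dots,\varepsilon_r)$. They are real when $\varepsilon$ is real.

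**Lemma 6.1.** *The configuration $p(q,s)$ with weights $c(\varepsilon)$ is balanced if, and only if,*
$$\partial_q\Phi^*=0,\qquad \varepsilon_j+s_j\,\partial_{s_j}\Phi^*=0\quad(1\le j\le r).\tag{11}$$
*If the pieces are nondegenerate, these equations determine $q$ and $\varepsilon$ as holomorphic functions of $s$ near $0$. The resulting configuration is nondegenerate exactly when $\det(\partial\varepsilon/\partial s)\ne0$. The same holds for $C_n$-invariant configurations and $C_n$-nondegeneracy.*

*Proof.* The first assertion follows from (2) and (10). For nondegenerate pieces the first equation determines $q(s,c)$. Put $\psi(s,c)=\Phi^*(q(s,c),s,c)$. The remaining equations are
$$\varepsilon_j=-s_j\,\partial_{s_j}\psi(s,c(\varepsilon)),\tag{12}$$
and they determine $\varepsilon(s)$. The Hessian of $\Phi$ in $(q,\log s)$ is invertible exactly when the Hessian of $\psi$ in $\log s$ is. Differentiating (12), we find that the latter equals $-(\mathrm{Id}+O(s))\,\partial\varepsilon/\partial\log s$. q.e.d.

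By uniqueness, $q(s,c)$ respects all symmetries of the data.

**Lemma 6.2.** *For generic weights, short and long chains are well-defined balanced configurations. Short chains are then nondegenerate. Long chains are $C_n$-nondegenerate if $n\ge2$ divides $N$, provided that $N/n$ is odd when $L$ is even.*

*Proof.* Consider first the type $(1,N)$ with $c_1=(N-1)c_2$. Fix the single neck at $0$, and let $R$ be the monic polynomial whose roots are the other necks. These are balanced when $zR''-(N-1)R'$ vanishes at the roots of $R$, and hence identically. So $R=z^N-1$ is a solution, and the linearised equation forces the variation of $R$ to be constant. The configuration is nondegenerate.

The same computation shows that $(1,N,1)$, with $2c_1=2c_3=(N-1)c_2$, is $C_n$-nondegenerate for $n\geq2$.

For $(1,N,N,1)$ with symmetric weights, take $c_1=(N/2-1)c_2$ and the polynomials $R=z^N-1$, $S=z^N+1$. The equations are
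$$z\frac{R''}{R'}-z\frac{S'}{S}=\frac N2-1\quad\text{at the roots of }R,$$
and the same with $R$ and $S$ exchanged. Vary $R$ by $\sum x_\ell z^\ell$ and $S$ by $\sum y_\ell z^\ell$, where $0\le\ell<N$ and $n\mid\ell$. The linearised equations are
$$(N-2\ell)\big((N-2\ell)x_\ell+Ny_\ell\big)=0=(N-2\ell)\big((N-2\ell)y_\ell+Nx_\ell\big).$$
If $N/n$ is odd, then $\ell\ne N/2$. The only solutions have $\ell=0$ and $x_0+y_0=0$, and these are similarities.

Now regard a chain as a nest of pieces $(1,N)$ inside one of these three pieces. The solutions given by Lemma 6.1 are $C_N$-invariant, so they consist of regular polygons. If $J_j$ consists of the levels up to $k$, the equation $\sum_{J_j}p_iF_i=0$ gives
$$\varepsilon_j=\frac{a_ka_{k+1}b_k}{b_k-b_{k+1}}=s_j^N\cdot(\text{a function that does not vanish at }s=0).\tag{13}$$
The sets at the other end behave in the same way. So $\det(\partial\varepsilon/\partial s)\ne0$ for small non-zero $s_j$.

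Taking $s$ real, and symmetric for a long chain, we get one point of the quadric at which the lemma holds. The quadric is irreducible, so the lemma holds generically. q.e.d.

The next lemma will show that certain functions $\varepsilon(s)$ are not constant.

**Lemma 6.3.** *Consider either of the following types:*

*(a) a short chain with other pieces successively nested in its single neck;*

*(b) a long chain with $L$ odd and $N$ even, either alone or with the same piece nested at both ends.*

*Suppose that every piece has at least three levels and $n_3>1$. If the weights of the pieces are generic, there are only finitely many balanced configurations of the whole type, up to similarity.*

*Proof.* Choose two necks $i_0,j_0$ in the last level in case (a), and in the middle level in case (b). We claim that $I$ is the only set $J$ that contains both and has $W_J=0$.

By genericity, such a $W_J$ vanishes for all weights on the quadrics of the pieces. Let $T$ be the sum of the terms of (1) that involve the polygons of the outermost piece. Let $\alpha$ be the weight of the single necks of that piece, and $W$ its quadratic form.

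Keeping the inner weights fixed up to scale, we find that $T=\mu\alpha^2$ on $W=0$, for some constant $\mu$. Thus $T-\mu\alpha^2=\kappa W$. Neither $T$ nor $W$ contains $\alpha^2$, so $T=\kappa W$. Moreover $\kappa>0$, because $i_0,j_0\in J$.

In case (a), let $x,y,z$ be the fractions of the last three levels that lie in $J$. Comparing coefficients,
$$xy=yz=\kappa,\qquad y(y-1/N)=z(z-1/N)=\kappa(1-1/N).$$
For $0<y\le1$ we have $y(y-1/N)\le y^2(1-1/N)$, with equality only at $y=1$. Hence $y^2,z^2\ge\kappa=yz$, and it follows that $x=y=z=1$.

In case (b), let $J$ have $m$ necks in the middle level, and $m',m''$ in the adjacent ones. Then
$$m(m-1)=\kappa N(N-1),\qquad m(m'+m'')=2\kappa N^2.$$
So $2N(m-1)=(N-1)(m'+m'')$. Since $N$ is even, $N-1$ divides $m-1$. Therefore $m=N$ and $\kappa=1$. The mixed coefficients now show that $J$ contains all the polygons of the chain and the two levels adjacent to them.

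Repeat the argument for the next piece inwards, treating its two copies together in case (b). Its terms again form a multiple of its own $W$. Its last level lies in $J$, so the multiple is $1$ for each copy. The mixed coefficients then force $J$ to contain all the levels involved. The claim follows by induction.

Now normalise $p_{i_0}=0$ and $p_{j_0}=1$. The balanced configurations form a constructible subset of $\mathbb C^I$, so it suffices to show that this set is bounded.

Otherwise, divide a divergent sequence by $\max|p_i|$ and pass to a limit $q\neq0$. The set $J=\{i:q_i=0\}$ is proper and contains $i_0,j_0$. But $0=\sum_Jp_iF_i\to W_J$, which contradicts the claim. q.e.d.

We now construct the caps. The chiral ones come from the fact that a ramified real analytic map has non-real preimages of real points (compare [KS]).

**Lemma 6.4.** *Let $K=C_n$ or $C_{nv}$, with $n\ge1$. There are nondegenerate balanced configurations $P$ with seven levels, arbitrarily many necks, $\operatorname{Sym}(P)=K$, and generic real weights satisfying $d_1>\dots>d_7>0$.*

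*Proof.* Let $N_1$ be a multiple of $n$. Let $N_2=nm$, where $m\ge3$ is odd and prime to $N_1$, and let $N_3\equiv N_1\pmod{N_2}$. Then $\gcd(N_1,N_2)=n$, and $n$ divides $N_3$.

Nest a short chain of order $N_1$ in one of order $N_2$, with parameter $s_1$. Nest the result in a short chain of order $N_3$, with parameter $s_2$. Choosing the $N_j$ successively large in Lemma 3.2, we obtain generic weights for the pieces with $d_1>\dots>d_7>0$.

Lemmas 6.1 and 6.2 give a holomorphic map $\varepsilon(s_1,s_2)$ and $C_n$-invariant balanced configurations. By Lemma 6.3(a), $\varepsilon$ has finitely many zeros near $0$ with $s_1s_2\ne0$. The same holds on each axis, where only two of the pieces are involved. Hence $\varepsilon$ is a finite map near $0$. In particular it is open, and its Jacobian is not identically zero.

Each piece is invariant under conjugation and under its own rotations. So $\varepsilon$ has real Taylor coefficients, and $\psi$ is invariant under
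$$(s_1,s_2)\mapsto(\zeta_1\zeta_2s_1,\ \zeta_2^{-1}\zeta_3s_2),\qquad \zeta_j^{N_j}=1.$$
Put $x=s_1^{N_1}$ and $y=s_2^{N_3}$. The invariant monomials are the $x^iy^j$ with $m\mid i-j$. They are generated by
$$u=x^m,\qquad v=y^m,\qquad w=xy,\qquad\text{with }uv=w^m.$$

We now find the possible symmetries of the configuration. There is no flip, since $n_1\ne n_7$. Let $\sigma_1=s_1s_2$, $\sigma_2=s_2$ and $\sigma_3=1$. In the last level of the $j$-th chain, the product of the positions relative to their centroid is $\pm\sigma_j^{N_j}$.

A rotational symmetry with multiplier $\zeta$ therefore satisfies $\zeta^{N_j}=1$ for all $j$. It fixes the centroid $0$ of level 7, so it belongs to $C_n$.

A reflection with linear part $z\mapsto\zeta\bar z$ gives $(\zeta\bar\sigma_j)^{N_j}=\sigma_j^{N_j}$. Then every monomial $\prod\sigma_j^{k_j}$ with $N_j\mid k_j$ and $\sum k_j=0$ is real. These include $u$, $v$ and $w$.

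Consequently the group is $C_{nv}$ for real $s$, and it is $C_n$ when $(u,v,w)$ is not real. For $K=C_{nv}$ we take a small real regular point of $\varepsilon$ off the axes.

For $K=C_n$ we need a point near $0$ at which $\varepsilon$ is real and $(u,v,w)$ is not. Write
$$\psi=\psi_0(w)+u\,\psi_1(u,w)+v\,\psi_2(v,w),$$
where the $\psi_j$ also depend on the weights.

Suppose that $\psi_1$ vanishes at the origin, with weights $c(0)$. On the axis $v=w=0$ we have $\varepsilon_2=0$. By (12), $\varepsilon_1$ is there a non-constant function of $u$ of order at least two. It takes real values at small non-real $u$, as required. The same applies to $\psi_2$.

Suppose that neither vanishes. We look for solutions with $\varepsilon=(N_1e,N_3e)$. Equations (12) become $e=-x\,\partial_x\psi=-y\,\partial_y\psi$. Equivalently,
$$u\,\partial_u(u\psi_1)=v\,\partial_v(v\psi_2),\qquad e=-(mu\,\partial_u+w\,\partial_w)\psi.$$
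Substitute $w=\tau^2$, $u=\kappa\tau^m$, $v=\tau^m/\kappa$, and divide the first equation by $\tau^m$. The implicit function theorem gives holomorphic solutions $\kappa(\tau)$ and $e(\tau)$, with
$$\kappa(0)^2=\psi_2(0)/\psi_1(0),\qquad e(\tau)=O(\tau^2).$$

The function $e$ is not constant, because $\varepsilon$ is finite. So it is real along at least four arcs that leave $\tau=0$ in different directions.

On the other hand, $w$ is real only if $\tau\in\mathbb R\cup i\mathbb R$. Since $m$ is odd, $u$ can be real for small $\tau\ne0$ on at most one of these two lines. One of the arcs therefore provides the required points.

Since $\varepsilon$ is open, we can move such a point slightly so that its image is a real regular value outside the image of the axes. The configuration is then nondegenerate.

In both cases, nondegeneracy lets us move the weights to a generic real point of the quadric of the seven-level type. This does not change the group. q.e.d.

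Lemma 6.3(b) does not cover long chains with $L$ even. For them we use the following substitute.

**Lemma 6.5.** *Let $n\ge2$ and let $P$ be a cap from Lemma 6.4. Nest it in the first neck of a long chain with $L$ even, $N/n$ odd and generic weights. The resulting function $\varepsilon(s)$, for $C_n$-invariant configurations, is not identically zero.*

*Proof.* By (12), $\varepsilon\equiv0$ if, and only if, $\partial_s\psi(s,c(0))\equiv0$. This is an analytic condition on the weights of the chain. The part of the complex quadric where Lemma 6.2 holds is connected. So it suffices to find one point of that part where the condition fails.

Decompose the chain as in the proof of Lemma 6.2, but use a generic short chain as the innermost piece at each end. Nest $P$ at one end, with parameter $s$, and call the other parameters $s_j$.

Multiplying $s_j$ by an $N$-th root of unity rotates the necks of $J_j$ relative to the others. One of these two sets consists only of pieces with $C_N$ symmetry, so $\psi$ does not change. Thus $\psi$ depends on $s_j$ only through $s_j^N$. By (12) and (13), $\varepsilon_j$ is $s_j^N$ times a function that does not vanish near the origin.

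A zero of the whole map $(s,s_j)\mapsto(\varepsilon,\varepsilon_j)$ therefore has all $s_j=0$. There, only $P$ and the short chain around it are involved, and Lemma 6.3(a) leaves finitely many values of $s$. Hence the whole map is finite, and none of its fibres near the origin contains a curve.

Now take $s=0$ and small, real, symmetric $s_j\ne0$. This gives a $C_n$-nondegenerate long chain. If the condition held for it, the fibre through this point would contain a curve. q.e.d.

## 7. Solution of the period problems

*Proof of Proposition 5.2.* For $G=C_n$ and $G=C_{nv}$, apply Lemmas 6.4 and 3.1.

Otherwise let $K$ and $\varphi$ be as in the table of Section 2. Take a cap $P$ with group $K$, and a long chain of the following kind:

- $L$ odd and $2n\mid N$, for $G=C_{nh}$, $S_{2n}$ or $D_{nh}$;
- $L$ even and $N/n$ odd, for $G=D_{nd}$ or $D_n$.

For real weights the numbers $b_k$ are real, so the chain is $G$-invariant. By Lemma 3.2, its weights can be chosen generic, with $d_2>\dots>d_h>0$ all smaller than the last increment $d_7$ of $P$.

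Nest $P$ at one end and $\varphi(P)$ at the other, with parameters $s_1$ and $s_2$. This adds twelve levels, so it preserves the parity of their number. The weights $c(e,e)$ are symmetric, and they are admissible for small real $e$.

Every $G$-invariant configuration $p$ obtained in this way, with small $s_j$, has $\operatorname{Sym}(p)=G$. Indeed, a symmetry that preserves the levels is determined by its restriction to the first cap. After rescaling, this cap is close to $P$. So there are at most $|K|$ such symmetries, and $|\operatorname{Sym}(p)|\le2|K|=|G|$.

It remains to find persistent pairs among these configurations.

**1) The groups $C_{nh}$ and $S_{2n}$.** Here $G$-invariance is a complex linear condition. It means that $q$ is invariant, $s_1=s_2=s$ and $\varepsilon_1=\varepsilon_2=e$. Allow $e$ to be complex. Then (11) is a holomorphic system in $(q,s,e)$ with one more unknown than equations.

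At $s=0$ the system says that $e=0$ and that the pieces are balanced. The initial solution of these conditions is isolated, because $P$ is nondegenerate and Lemma 6.3(b) applies to the chain. Hence the solutions of (11) form a complex curve through the initial point, and $s$ is non-constant on each branch.

By Lemma 6.3(b) for the whole type, $e$ is also non-constant on each branch. It therefore takes small real values at points with $s\neq0$. Each such point is isolated among the solutions with the same $e$, and Lemma 3.1(a) applies.

**2) The groups $D_{nh}$ and $D_{nd}$.** The pieces are $C_n$-nondegenerate, and $G$-invariance requires $s_1=s_2=s$ to be real. Invariant configurations are described by a real overall scale, the invariant $q$, and $s$. The corresponding components of the force are
$$\varepsilon_0,\qquad \partial_q\operatorname{Re}\Phi^*,\qquad 2e+s\,\partial_s\operatorname{Re}\Phi^*.$$
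Fix a small $s\ne0$. As functions of $(\varepsilon_0,q,e)$, these components have a zero with invertible derivative. Its degree is $\pm1$, so the pair is persistent.

**3) The group $D_n$.** Now $s_2=\bar s_1$. Write $s_1=\exp(\rho+i\theta)$ and put
$$\Psi(\rho,\theta,e)=\operatorname{Re}\psi\big(s_1,\bar s_1,c(e,e)\big).$$
Once $\varepsilon_0=0$ and $q$ has been eliminated, the balancing equations are
$$2e+\Psi_\rho=0,\qquad \Psi_\theta=0.$$

Fix a very negative number $\rho_0$. The derivatives $\Psi_\rho$, $\Psi_{\rho\rho}$ and $\Psi_{\rho e}$ are $O(|s_1|)$. Hence the equations
$$2e+\Psi_\rho=0,\qquad 2(\rho-\rho_0)+\Psi_e=0\tag{14}$$
regularly determine $e$ and $\rho$ as periodic analytic functions of $\theta$. Along this closed curve define
$$\chi(\theta)=2e(\rho-\rho_0)+\Psi.$$
By (14), $\chi'=\Psi_\theta$.

Suppose that $\chi$ were constant for all $\rho_0$ in some interval. Then $\varepsilon_1(s_1,\bar s_1)=\varepsilon_2(s_1,\bar s_1)$ for an open set of values of $s_1$. By holomorphy, $\varepsilon_1\equiv\varepsilon_2$. Since $\varepsilon_2(s_1,0)=0$, this contradicts Lemma 6.5.

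So for arbitrarily negative $\rho_0$ the function $\chi$ is not constant. At a maximum, $\chi'$ has an isolated zero and changes sign.

Consider the family of invariant pairs with parameters $(\varepsilon_0,q,e,\theta)$, where $\rho$ is given by the second equation of (14). All components of the force except the angular one vanish transversally along the closed curve. The angular one changes sign along it. The force therefore has an isolated zero of degree $\pm1$, and the pair is persistent. q.e.d.

## 8. The embeddedness and the symmetry group

Take a pair $(p^0,c^0)$ from Proposition 5.2. By persistence and Proposition 5.1, there are zeros of $F^t$ that converge to it as $t\to0$. Let $M_t$ be the corresponding $G$-invariant surfaces.

Away from the nodes, including near the ends, $Y$ converges to $z$ in $C^1$ on each sheet. Moreover
$$H_{k+1}-H_k=(2c_k^0+o(1))\,|\log t|.$$

**Lemma 8.1.** *For small $t$, the surface $M_t$ is embedded.*

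*Proof.* In the $Y$-plane, take disjoint discs around the distinct points among the $p_i^0$, with radius much smaller than $\delta$. By the maximum principle, $Y$ maps the inner part of each neck into the corresponding disc.

Over the complement of the discs, $M_t$ consists of $L+1$ graphs. Their heights are
$$H_k-d_k\log(1+|Y|)+O(1),$$
uniformly in $t$. The weights are admissible and $H_{k+1}-H_k\to\infty$, so these graphs are disjoint.

Over one disc, each component is either a graph at height $H_k+O(1)$ or an annulus joining sheets $k$ and $k+1$. The heights of such an annulus lie between $H_k-O(1)$ and $H_{k+1}+O(1)$. No sheet has two necks at the same point, so different components have disjoint ranges of heights.

It remains to consider a single annulus. Because the disc is small, each height taken by the annulus lies strictly between the heights on the two circles $|\xi_i^\pm|=\delta$. By (5), $x_3$ is strictly monotone on every ray $\arg\xi_i^-=\text{const}$ of the neck. The level set in the neck is thus one closed curve, which meets every ray once.

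The Gauss map on the neck is $\xi_i^-/t$. So the normal of this plane curve turns monotonically through $2\pi$. The curve is convex, and therefore simple. q.e.d.

**Lemma 8.2.** *For small $t$, the full symmetry group of $M_t$ is $G$.*

*Proof.* A symmetry preserves the vertical direction, which is the limit normal direction of the ends. It therefore permutes the curves along which the normal is horizontal. These are the waists $\Gamma_i=\{|\xi_i^-|=t\}$.

For $i\in I_k$, the waist $\Gamma_i$ has bounded length and lies at height $\frac12(H_k+H_{k+1})+O(1)$. Its $Y$-coordinate tends to $p_i^0$. Hence a symmetry either preserves or reverses the order of the levels.

Suppose that a permutation of $I$ is induced by symmetries along a sequence $t\to0$. In the coordinate $Y$, their horizontal parts subconverge to an isometry that induces the same permutation of $p^0$. So for small $t$, every induced permutation comes from $\operatorname{Sym}(p^0)=G$.

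After composing with an element of $G$, a symmetry preserves each waist and fixes its centroid. These centroids are not coplanar, so the symmetry is the identity. q.e.d.

*Proof of Theorem 1.1.* The necessity in (a) was noted in Section 2. Proposition 5.2 and Lemmas 8.1 and 8.2 give the sufficiency, together with (b).

For $G=D_n$ the number of sheets is odd. Each of the $n$ horizontal $180^\circ$-rotations maps the middle sheet to itself by a reflection of the $z$-plane. Its fixed points on that sheet are mapped into its axis, so $M_t$ contains a segment of the axis. Since $M_t$ is a closed real analytic surface, it contains the whole axis.

By Schwarz's principle, any other straight line in $M_t$ would be an axis of $G$, and hence vertical. This is impossible, because the ends are horizontal graphs. Finally, $D_n$ contains no reflection, so $M_t$ has no other planar geodesic. This proves (c). q.e.d.

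## References

[C] Costa, C.: Example of a complete minimal immersion in $\mathbb R^3$ of genus one and three embedded ends. Bol. Soc. Bras. Mat. **15** (1984)

[F] Fay, J.: Theta functions on Riemann surfaces. Lecture Notes in Math. **352**, Springer (1973)

[Fo] Forstnerič, F.: Minimal surfaces with symmetries. arXiv:2308.12637 (2023)

[HK] Hoffman, D., Karcher, H.: Complete embedded minimal surfaces of finite total curvature. Encyclopaedia Math. Sci. **90**, Springer, 5–93 (1997)

[HM] Hoffman, D., Meeks, W. H.: Embedded minimal surfaces of finite topology. Ann. Math. **131** 1–34 (1990)

[JM] Jorge, L. P., Meeks, W. H.: The topology of complete minimal surfaces of finite total Gaussian curvature. Topology **22** 203–221 (1983)

[Ka] Kapouleas, N.: Complete embedded minimal surfaces of finite total curvature. J. Differential Geom. **47** 95–169 (1997)

[KS] Kummer, M., Shamovich, E.: Real fibered morphisms and Ulrich sheaves. J. Algebraic Geom. **29** 167–198 (2020)

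[M] Masur, H.: The extension of the Weil–Petersson metric to the boundary of Teichmüller space. Duke Math. J. **43** 623–635 (1976)

[O] Osserman, R.: A survey of minimal surfaces. Dover, New York, 2nd ed. (1986)

[Sn] Schoen, R.: Uniqueness, symmetry, and embeddedness of minimal surfaces. J. Differential Geom. **18** 791–809 (1983)

[T1] Traizet, M.: An embedded minimal surface with no symmetries. J. Differential Geom. **60** 103–153 (2002)

[T2] Traizet, M.: Opening infinitely many nodes. J. Reine Angew. Math. **684** 165–186 (2013)

[W] Wohlgemuth, M.: Minimal surfaces of higher genus with finite total curvature. Arch. Rational Mech. Anal. **137** 1–25 (1997)

[WW] Weber, M., Wolf, M.: Teichmüller theory and handle addition for minimal surfaces. Ann. Math. **156** 713–795 (2002)

[X] Xu, Y.: Symmetric minimal surfaces in $\mathbb R^3$. Pacific J. Math. **171** 275–296 (1995)
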